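# An explicit Harish-Chandra series of type $BC_n$ and the Etingof trace of $\mathfrak{sp}(2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu expressed the Etingof trace of $\mathfrak{sp}(2n)$, for highest weights on one line, as an $n^2$-fold hypergeometric series. This solves the Olshanetsky–Perelomov equation for one choice of couplings and a one-parameter family of exponents. We give an $n^2$-fold hypergeometric series for the Harish-Chandra solution of type $BC_n$, with all three couplings and all $n$ spectral parameters free. It converges absolutely on the whole Weyl chamber and computes the trace for every irreducible Verma module. We deduce it from a formula for the six-parameter Koornwinder operator, a $BC_n$ counterpart of the Noumi–Shiraishi series.

## 1. Known results and what is new

Etingof [E] showed that traces of certain intertwining operators solve the Calogero–Sutherland equation. Xu [X, Theorems 3.3 and 4.1] computed such traces in two cases:

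* for $\mathfrak{gl}(n)$, under $n-2$ linear conditions on the highest weight;
* for $\mathfrak{sp}(2n)$, under the $n-1$ conditions $\Lambda_i-\Lambda_{i+1}=-\frac12$.

For generic weights the traces are elementary multiples of Harish-Chandra series. Removing Xu's conditions therefore means finding an explicit formula for these series, that is, a sum with a fixed number of indices and a product as summand.

In type $A$ this was done by Noumi and Shiraishi [NS], even for Macdonald's difference operators. Stokman [St] records that in higher rank explicit coefficients were known only for $GL_n$. To my knowledge, the best results in type $BC_n$ are the following.

* Rank one is known, including the difference case; see [HNS].
* The differential case in rank two is due to Isachenkov and Schomerus [IS, Appendix A].
* When the pair coupling is $0$ or $1$, the differential case reduces to rank one [Sh].
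* The $q$-Toda degeneration of type $B$ is treated in [HOS].
* At discrete spectral values there is Okounkov's binomial formula for the polynomial eigenfunctions [O, K2]. At integral couplings there are Chalykh's Baker–Akhiezer functions [Ch].

The 2026 papers [BMP, B] still describe the lack of a general counterpart of the Noumi–Shiraishi series for the Koornwinder operator as an essential obstacle.

**New results.** For every $n$ we give:

1. an explicit, absolutely convergent formula for the $BC_n$ Harish-Chandra series with arbitrary couplings (Theorem 1);
2. the $\mathfrak{sp}(2n)$ trace for all irreducible Verma modules, and an identification of Xu's case with a classical ${}_2F_1$ of matrix argument (Theorem 2);
3. an explicit formula, as a formal power series, for the Harish-Chandra series of the Koornwinder operator (Theorem 3).

**Credit for the method.** Continuation from polynomial eigenfunctions is used in [NS, HNS]. Isachenkov and Schomerus applied it to the binomial formula in rank two. They suggested that it should work in any rank, given sufficient control of the continuation of its constituents. Section 4 provides that control. It expands the two interpolation polynomials in the binomial formula about opposite extreme Gelfand–Tsetlin patterns, and glues the two patterns into one array with $n^2$ entries.

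## 2. Statements

### 2.1. The operators

Put $w_m=z_{m+1}/z_m$ for $1\le m\le n$, with $z_{n+1}=1$. Let $\mathfrak m$ be the maximal ideal of $\mathbb C[[w]]$. All functions of $z$ are expanded in the $w_m$. Given $\sigma,\tau\in\mathbb C$ and $\xi\in\mathbb C^n$, put
$$\rho_i=\sigma+(n-i)\tau,\qquad \lambda=\xi-\rho .$$

**Differential case.** Here $[u]=u$. Let $g_0,g_1,\tau\in\mathbb C$, and put $\sigma=\frac{g_0+g_1}2$ and $\sigma'=\frac{1+g_0-g_1}2$. With $\vartheta_i=z_i\partial/\partial z_i$, define
$$L=\sum_i(\vartheta_i^2+b_i\vartheta_i),\qquad
b_i=g_0\frac{z_i+1}{z_i-1}+g_1\frac{z_i-1}{z_i+1}+\tau\sum_{j\ne i}\Big(\frac{z_i+z_j}{z_i-z_j}+\frac{z_iz_j+1}{z_iz_j-1}\Big).$$
Put $y_i=(z_i+2+z_i^{-1})/4$, so that $y_{n+1}=1$, and
$$\Omega=\prod_{i=1}^n(z_i^{1/2}-z_i^{-1/2})^{g_0}(z_i^{1/2}+z_i^{-1/2})^{g_1}\prod_{i<j\le n}(4y_i-4y_j)^\tau .$$
By [HS, Part I, Theorem 2.1.1], $\Omega\,(L+\sum\rho_i^2)\,\Omega^{-1}$ is the Olshanetsky–Perelomov operator
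$$\sum_i\vartheta_i^2+K\sum_{i<j}\Big(\frac{z_iz_j}{(z_i-z_j)^2}+\frac{z_iz_j}{(z_iz_j-1)^2}\Big)+\sum_i\Big(\frac{K_3z_i}{(z_i-1)^2}+\frac{K_4z_i^2}{(z_i^2-1)^2}\Big),\tag{1}$$
where
$$K=2\tau(1-\tau),\qquad K_3=g_0(1-g_0)-g_1(1-g_1),\qquad K_4=4g_1(1-g_1).$$
Every triple $(K,K_3,K_4)$ arises in this way.

**Difference case.** Here $0<q<1$ and $[u]=q^{-u/2}-q^{u/2}$. Let $\tau,\alpha_1,\dots,\alpha_4\in\mathbb C$, $t=q^\tau$ and $\sigma=(\alpha_1+\dots+\alpha_4-1)/2$. Let $T_i$ replace $z_i$ by $qz_i$. The Koornwinder operator is
$$D=\sum_i\Big(U_i(z)(T_i-1)+U_i(z^{-1})(T_i^{-1}-1)\Big),$$
$$U_i(z)=q^{-\rho_1}\frac{\prod_{p=1}^4(1-q^{\alpha_p}z_i)}{(1-z_i^2)(1-qz_i^2)}\prod_{j\ne i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)}.$$

Both $L$ and $D$ act triangularly on the monomials of $z^\lambda\mathbb C[[w]]$. The diagonal entry at $z^{\lambda-\beta}$ is $\varepsilon(\xi-\beta)$, where
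$$\varepsilon(\xi)=\sum_i[\xi_i+\rho_i][\xi_i-\rho_i].$$
For $\beta\neq0$, the function $\varepsilon(\xi)-\varepsilon(\xi-\beta)$ is not identically zero. So each operator has a unique eigenfunction
$$z^\lambda\sum_{k\in\mathbb N^n}\Gamma_k(\xi)w^k,\qquad \Gamma_0=1,$$
whose coefficients are rational in the $\xi_i$, respectively in the $q^{\xi_i}$. Its eigenvalue is $\varepsilon(\xi)$. This is the **Harish-Chandra series**, written $\Phi_\xi$ for $L$ and $\Phi^q_\xi$ for $D$.

Call $\xi$ **admissible** if no $\Gamma_k$ has a pole at $\xi$. For $L$, it suffices that none of $\xi_i-\xi_j$ $(i<j)$ and $\xi_i+\xi_j$ $(i\le j)$ is a positive integer [HS, Part I, Proposition 4.2.5].

### 2.2. The summand

For $k\ge0$ put
$$[u]_k=[u][u+1]\cdots[u+k-1],\qquad [u]_{-k}=(-1)^k/[1-u]_k,\qquad [u\pm v]_k=[u+v]_k[u-v]_k .$$
In the differential case $[u]_k$ is the Pochhammer symbol $(u)_k$. For $k\in\mathbb Z$ put
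$$R(u;k)=\frac{[u+\tau]_k}{[u+1]_k}.$$

Let $J_m=\{j\in\{1,\dots,n\}: j\le m\le j+n-1\}$. Thus $J_m=\{1,\dots,m\}$ for $m\le n$, and $J_{n+r-1}=\{r,\dots,n\}$ for $r\ge1$.

Let $\mathcal D$ be the set of integer arrays $d=(d^m_j)$, with $1\le m\le 2n-1$ and $j\in J_m$, such that
$$d_j^{\,j}\ge d_j^{\,j+1}\ge\dots\ge d_j^{\,j+n-1}\ge0\qquad(1\le j\le n).$$
Taking successive differences identifies $\mathcal D$ with $\mathbb N^{n^2}$. Write
$$|d^m|=\sum_{j\in J_m}d^m_j,\qquad \|d\|=\sum_{m=1}^n|d^m|,\qquad \nu_{rj}=d_j^{\,n+r-1}\quad(1\le r\le j\le n).$$
Every entry of $d$ is at most $\|d\|$. Define
$$A_d=\prod_{m=1}^{2n-1}\frac{\prod_{i\in J_{m+1},\,j\in J_m}R(\xi_i-\xi_j;\,d^m_j-d^{m+1}_i)}{\prod_{i,j\in J_m}R(\xi_i-\xi_j;\,d^m_j-d^m_i)},\qquad
B_d=\frac{\prod_{2\le r\le j\le n}[1-\tau-\xi_j\pm\xi_{r-1}]_{\nu_{rj}}}{\prod_{1\le r\le j\le n}[1-\xi_j\pm\xi_r]_{\nu_{rj}}}.$$

Call $\xi$ **generic** if $[u+k]\ne0$ for all $k\in\mathbb Z$ whenever $u$ is one of
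$$\xi_i-\xi_j\ \ (i\ne j),\qquad \xi_i-\xi_j+\tau\ \ (i\ne j),\qquad \xi_i+\xi_j\ \ (i\le j).$$
For generic $\xi$, all $A_d$ and $B_d$ are finite.

### 2.3. The theorems

In the differential case put, for generic $\xi$,
$$C_d(\xi)=A_dB_d\prod_{j=1}^n(\sigma-\xi_j)_{d^n_j}\,(\sigma'-\xi_j)_{d^n_j}.\tag{2}$$
For any other $\xi$, define $C_d(\xi)$ as the constant term of the Laurent expansion of $C_d(\xi+\eta v)$ at $\eta=0$, where $v=(1,2,\dots,n)$.

**Theorem 1.** *Let $g_0,g_1,\tau\in\mathbb C$. Every generic $\xi$ is admissible, and for every admissible $\xi$,*
$$\boxed{\ \Phi_\xi(z)=\prod_{i=1}^n(4y_i)^{\xi_i-\rho_i}\sum_{d\in\mathcal D}C_d(\xi)\prod_{m=1}^n\Big(\frac{y_{m+1}}{y_m}\Big)^{|d^m|}.\ }\tag{3}$$
*The $n^2$-fold sum converges absolutely and locally uniformly for $|y_1|>\dots>|y_n|>1$. On the whole chamber $z_1>\dots>z_n>1$, the function $\Omega\Phi_\xi$ is an eigenfunction of (1) with eigenvalue $\sum\xi_i^2$.*

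For $n=1$, formula (3) is the classical $(4y)^{\xi-\sigma}\,{}_2F_1(\sigma-\xi,\sigma'-\xi;1-2\xi;1/y)$.

Next we recall Xu's trace. Put $x^*=(x_1\cdots x_n)^{-1/2}$. The algebra $\mathfrak{sp}(2n)$ acts on $V=x^*\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$ through the operators $x_i\partial_j+\frac12\delta_{ij}$, $x_ix_j$ and $\partial_i\partial_j$ [X, (4.32)–(4.34)]. The zero weight space is $\mathbb Cx^*$.

Let $M_\Lambda$ be the Verma module with highest weight $\Lambda_i=\Lambda(H_i)$, where $H_i=E_{ii}-E_{n+i,n+i}$. For an intertwiner $\mathcal I:M_\Lambda\to M_\Lambda\hat\otimes V$ with $\mathcal Iv_\Lambda=v_\Lambda\otimes x^*+\cdots$, put
$$\mathcal E_\Lambda=(x^*)^{-1}\operatorname{tr}_{M_\Lambda}\big(\mathcal I\,z_1^{H_1}\cdots z_n^{H_n}\big),\qquad
P(z)=\prod_i(z_i-z_i^{-1})^{-3/4}\prod_{i<j}(4y_i-4y_j)^{-1/2}.$$

**Theorem 2.** *Take $g_0=g_1=\frac14$, $\tau=\frac12$ and $\xi_i=\Lambda_i+n+1-i$.*

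*(a) If $M_\Lambda$ is irreducible, then $\mathcal I$ exists and is unique, $\xi$ is admissible, and $\mathcal E_\Lambda=P\,\Phi_\xi$, with $\Phi_\xi$ given by (3).*

*(b) Suppose that $\Lambda_i-\Lambda_{i+1}=-\frac12$ for all $i<n$ and that $\ell=\Lambda_n+\frac34\notin\mathbb Q$. For Xu's intertwiner [X, (4.37)],*
$$\mathcal E_\Lambda=P\prod_i(4y_i)^{\ell}\cdot{}_2F_1\big(-\ell,\tfrac14-\ell;\tfrac12-2\ell;\operatorname{diag}(y_1^{-1},\dots,y_n^{-1})\big),$$
*where ${}_2F_1$ is the Gauss function of a real symmetric matrix argument.*

Part (b) is stated separately because Xu's modules are reducible for $n\ge3$.

In the difference case, powers of $4y$ are replaced by
$$\langle z;a\rangle_k=z^k\frac{(q^a/z;q)_\infty\,(q^{1-a-k}/z;q)_\infty}{(q^{a+k}/z;q)_\infty\,(q^{1-a}/z;q)_\infty}
=z^k\sum_{l,l'\ge0}\frac{(q^{-k};q)_l(q^{-k};q)_{l'}}{(q;q)_l(q;q)_{l'}}\,\frac{q^{(a+k)l+(1-a)l'}}{z^{l+l'}}.\tag{4}$$
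Here $k\in\mathbb C$, and the second equality is the $q$-binomial theorem. For $k\in\mathbb N$,
$$\langle z;a\rangle_k=\prod_{c=0}^{k-1}(z+z^{-1}-q^{a+c}-q^{-a-c}).$$
Put
$$M_d(z)=\prod_{m=1}^n\Big(\langle z_m;\alpha_1\rangle_{\lambda_m-d^m_m}\prod_{j<m}\big\langle z_m;\ \alpha_1+(m-j)\tau+\lambda_j-d_j^{m-1}\big\rangle_{d_j^{m-1}-d_j^m}\Big).$$
The leading exponent of $z_m$ is $\lambda_m-|d^m|+|d^{m-1}|$, where $|d^0|=0$. Hence
$$M_d\in z^\lambda w_1^{|d^1|}\cdots w_n^{|d^n|}(1+\mathfrak m).\tag{5}$$
Finally put $c_1=\sigma$, put $c_p=1+\sigma-\alpha_1-\alpha_p$ for $p=2,3,4$, and let
$$Q_d=\prod_{j=1}^n\prod_{p=1}^4[c_p-\xi_j]_{d^n_j}.$$

**Theorem 3.** *For all $\tau,\alpha_1,\dots,\alpha_4\in\mathbb C$ and generic $\xi$,*
$$\boxed{\ \Phi^q_\xi(z)=\sum_{d\in\mathcal D}(-1)^{|d^n|}A_dB_dQ_d\,M_d(z)\ }\tag{6}$$
*in $z^\lambda\mathbb C[[w]]$.*

By (4) and (5), this gives each coefficient $\Gamma_k$ as an explicit finite sum of products. We do not claim that (6) holds pointwise as a sum of functions.

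## 3. Facts quoted from the literature

In this section $\tau>0$ and all $\alpha_p>1$. Partitions have at most $n$ parts. The published formulas are rewritten using
$$(q^u;q)_k=q^{ku/2+k(k-1)/4}[u]_k,$$
after which all their monomial prefactors cancel.

**(F1) Eigenvalue equation** [K1]. The monic Koornwinder polynomial $K_\lambda$ satisfies $DK_\lambda=\varepsilon(\lambda+\rho)K_\lambda$.

**(F2) Branching coefficients** [M, VI.6, Example 2]. If $\mu_1\ge\kappa_1\ge\mu_2\ge\dots\ge\kappa_{m-1}\ge\mu_m$, then
$$\psi_{\mu/\kappa}=\prod_{1\le i\le j<m}\frac{R((j-i)\tau;\mu_i-\kappa_j)\;R((j-i)\tau;\kappa_i-\mu_{j+1})}{R((j-i)\tau;\kappa_i-\kappa_j)\;R((j-i)\tau;\mu_i-\mu_{j+1})}.\tag{7}$$

**(F3) Okounkov's combinatorial formula** [O, (5.3)], [K2, §6.2]. The monic $BC_n$ interpolation polynomial with parameter $q^a$ is symmetric in $z_1,\dots,z_n$ and equals
$$I_\mu(z;a)=\sum\ \prod_{m=2}^n\psi_{\mu^m/\mu^{m-1}}\prod_{1\le j\le m\le n}\big\langle z_m;\ a+(m-j)\tau+\mu_j^{m-1}\big\rangle_{\mu_j^m-\mu_j^{m-1}}.\tag{8}$$
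The sum is over Gelfand–Tsetlin patterns $\mu^1,\dots,\mu^n=\mu$. That is, $\mu^m$ has $m$ integer entries and consecutive rows interlace as in (F2). By convention $\mu_m^{m-1}=0$.

**(F4) Evaluations** (van Diejen, Sahi and Okounkov; see [K2, §§4.3 and 5.3]). Put
$$E_\mu=K_\mu(q^{\alpha_1}t^{n-1},\dots,q^{\alpha_1}t,q^{\alpha_1}),\qquad G_\mu=I_\mu(q^{\mu+\rho};\sigma).$$
Then
$$E_\mu=\Pi_\mu\prod_j\prod_{p=2}^4[\rho_j+1-c_p]_{\mu_j}\prod_{i<j}\frac{[(j-i+1)\tau]_{\mu_i-\mu_j}}{[(j-i)\tau]_{\mu_i-\mu_j}},$$
$$G_\mu=\Pi_\mu^{-1}\prod_j[\rho_j+1-c_1]_{\mu_j}\prod_{i<j}\frac{[(j-i-1)\tau+1]_{\mu_i-\mu_j}}{[(j-i)\tau+1]_{\mu_i-\mu_j}},$$
where
$$\Pi_\mu=\prod_j\frac{[\rho_j+\sigma]_{\mu_j}}{[2\rho_j]_{2\mu_j}}\prod_{i<j}\frac{[\rho_i+\rho_j+\tau]_{\mu_i+\mu_j}}{[\rho_i+\rho_j]_{\mu_i+\mu_j}}.$$
We need only their product:
$$E_\mu G_\mu=\prod_j\prod_{p=1}^4[\rho_j+1-c_p]_{\mu_j}\prod_{i<j}\frac{R((j-i)\tau;\mu_i-\mu_j)}{R((j-i-1)\tau;\mu_i-\mu_j)}.\tag{9}$$

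**(F5) Okounkov's binomial formula** [O, Theorem 7.1], [K2, (8.1)]:
$$K_\lambda(z)=\sum_{\mu\subseteq\lambda}\frac{E_\lambda G_\lambda}{E_\mu G_\mu}\cdot\frac{I_\mu(q^{\lambda+\rho};\sigma)}{G_\lambda}\cdot I_\mu(z;\alpha_1).\tag{10}$$

## 4. Proof of Theorem 3

Let $S_N$ be the part of the sum in (6) with $\|d\|\le N$.

**Proposition 4.** *Let $\tau>0$ be irrational and let all $\alpha_p>1$. Let $\lambda$ be a partition with $\lambda_j-\lambda_{j+1}>N$ for $1\le j\le n$, where $\lambda_{n+1}=0$. At $\xi=\lambda+\rho$ no denominator in $S_N$ vanishes, and*
$$K_\lambda\equiv S_N\pmod{z^\lambda\mathfrak m^{N+1}}.$$

**Proof.** For $i\ne j$ and $|k|\le N$, the factor $R(\xi_i-\xi_j;k)$ involves brackets with arguments $\xi_i-\xi_j+c$ and $\xi_i-\xi_j+\tau+c$, where $c\in\mathbb Z$ and $|c|\le N$. These arguments are irrational, except for the second when $i=j+1$. In that case it is $\lambda_{j+1}-\lambda_j+c<0$. So these factors are finite and nonzero.

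In the denominator of $B_d$, the arguments in $[1-\xi_j+\xi_r]_{\nu_{rj}}$ are positive and those in $[1-\xi_j-\xi_r]_{\nu_{rj}}$ are negative. This proves the first assertion.

**Step 1: gluing the two patterns.** Expand both interpolation polynomials in (10) by (8).

Denote the rows of the pattern for $I_\mu(z;\alpha_1)$ by $\pi^1,\dots,\pi^n=\mu$.

For $I_\mu(q^\xi;\sigma)$, use symmetry to substitute the variables in reverse order, $z_m=q^{\xi_{n+1-m}}$. Denote the row of length $n+1-r$ of this second pattern by $\pi^{n+r-1}$, and label its entries by $j=r,\dots,n$.

The two patterns share the row $\pi^n=\mu$. Together they form an array of nonnegative integers $\pi^m_j$, $j\in J_m$. The interlacing conditions are the inequalities
$$\pi^{m+1}_j\ge\pi^m_j,\qquad \pi^m_j\ge\pi^{m+1}_{j+1},\tag{11}$$
each imposed when both of its entries exist. Put $d^m_j=\lambda_j-\pi^m_j$.

Apart from branching coefficients, the weight of the first pattern is exactly $M_d(z)$. Since $q^u+q^{-u}-q^v-q^{-v}=[u+v][u-v]$, the corresponding weight of the second pattern is
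$$Z_d=\prod_{1\le r\le j\le n}\ \prod_{c=\pi^{n+r}_{j+1}}^{\pi^{n+r-1}_j-1}[\xi_r+\rho_j+c]\,[\xi_r-\rho_j-c],\tag{12}$$
where entries with lower index $n+1$ are read as $0$.

We claim that $Z_d\neq0$ forces $\pi_r^{n+r-1}\le\lambda_r$ for every $r$. Use descending induction on $r$. By the induction hypothesis, or by the convention when $r=n$, we have $\pi^{n+r}_{r+1}\le\lambda_{r+1}\le\lambda_r$. If $\pi_r^{n+r-1}>\lambda_r$, then the factor of (12) with $j=r$ and $c=\lambda_r$ occurs, and it is zero. This proves the claim.

The claim says that the last entry $d_r^{\,r+n-1}$ of each column is nonnegative. With the first inequality of (11), it shows that only arrays $d\in\mathcal D$ contribute.

Conversely, if $d\in\mathcal D$ and $\|d\|\le N$, then $\lambda_{j+1}<\pi_j^m\le\lambda_j$. So (11) holds and $\mu\subseteq\lambda$, and $d$ comes from exactly one pair of patterns. By (5), the arrays with $\|d\|>N$ contribute only to $z^\lambda\mathfrak m^{N+1}$.

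It remains to compute the coefficient of $M_d$ when $\|d\|\le N$.

**Step 2: the branching coefficients.** The definition of $R$ gives
$$R(u;k+l)=R(u;k)R(u+k;l),\qquad R(u-\tau;k)=R(-u;-k).$$
Hence, for integers $0\le a,b\le N$ (with $a\le b$ if $i=j$),
$$\frac{R\big((j-i)\tau;(\lambda_i-a)-(\lambda_j-b)\big)}{R\big((j-i)\tau;\lambda_i-\lambda_j\big)}=R(\xi_i-\xi_j;b-a)\qquad(i\le j),\tag{13}$$
$$\frac{R\big((j-i-1)\tau;(\lambda_i-a)-(\lambda_j-b)\big)}{R\big((j-i-1)\tau;\lambda_i-\lambda_j\big)}=R(\xi_j-\xi_i;a-b)\qquad(i<j).\tag{14}$$

Let $X_m$ be the numerator of the $m$-th factor of $A_d$. Let $V_m^+$ and $V_m^-$ be the parts of its denominator with $i<j$ and with $i>j$. The terms with $i=j$ equal $1$, so
$$A_d=\prod_{m=1}^{2n-1}\frac{X_m}{V_m^+V_m^-},\qquad V_1^\pm=V_{2n-1}^\pm=X_{2n-1}=1 .$$

When $d=0$, each shorter row arises by deleting the last or the first entry of the adjacent longer row. In both cases (7) equals $1$. For general $d$ we may therefore divide each factor of (7) by its value at $d=0$.

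Let $m<n$, and apply (7) to the rows $(\pi^{m+1},\pi^m)$. By (13), the first numerator factors give the factors of $X_m$ with $i\le j$. By (14), the second numerator factors give those with $i>j$. The two kinds of denominator factors give $V_m^+$ by (13) and $V_{m+1}^-$ by (14). Thus
$$\psi_{\pi^{m+1}/\pi^m}=\frac{X_m}{V_m^+V_{m+1}^-}\qquad(1\le m<n).$$

Let $m\ge n$, and apply (7) to the rows $(\pi^m,\pi^{m+1})$. The labels of the shorter row are now shifted by one, so $\mu_j,\kappa_j$ are replaced by $\pi^m_j,\pi^{m+1}_{j+1}$. By (14), the first numerator factors give the factors of $X_m$ with $i>j$. By (13), the second give those with $i\le j$. The denominator factors give $V_{m+1}^+$ and $V_m^-$. Thus
$$\psi_{\pi^m/\pi^{m+1}}=\frac{X_m}{V_{m+1}^+V_m^-}\qquad(n\le m\le2n-2).$$

The product of all the branching coefficients is therefore
$$A_d\,V_n^+/V_n^-.\tag{15}$$

**Step 3: the evaluation factors.** We have $\mu_j=\lambda_j-d^n_j$, so
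$$\frac{[\rho_j+1-c_p]_{\lambda_j}}{[\rho_j+1-c_p]_{\mu_j}}=(-1)^{d^n_j}[c_p-\xi_j]_{d^n_j}.$$
The four signs cancel. Applying (13) and (14) to (9) gives
$$\frac{E_\lambda G_\lambda}{E_\mu G_\mu}=Q_d\,V_n^-/V_n^+.\tag{16}$$

**Step 4: the spectral weight.** If $\mu=\lambda$, then Step 1 leaves only the second pattern with all $\nu_{rj}=0$. Its branching coefficients are $1$. Hence $G_\lambda=Z_0$.

In passing from $Z_0$ to $Z_d$, the range of $c$ for the pair $(r,j)$ in (12) changes in two ways.

First, the values $c=\lambda_j-e$ with $1\le e\le\nu_{rj}$ are removed. Their product is
$$\prod_e[\xi_r+\xi_j-e][\xi_r-\xi_j+e]=(-1)^{\nu_{rj}}[1-\xi_j\pm\xi_r]_{\nu_{rj}}.$$

Second, if $j<n$, the values $c=\lambda_{j+1}-e$ with $1\le e\le\nu_{r+1,j+1}$ are added. Since $\rho_j+\lambda_{j+1}=\xi_{j+1}+\tau$, their product is
$$(-1)^{\nu_{r+1,j+1}}[1-\tau-\xi_{j+1}\pm\xi_r]_{\nu_{r+1,j+1}}.$$

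All signs cancel in pairs except those belonging to $\nu_{1j}=d^n_j$. Therefore
$$Z_d/G_\lambda=(-1)^{|d^n|}B_d.\tag{17}$$

The coefficient of $M_d$ in (10) is the product of (15), (16) and (17). This product is $(-1)^{|d^n|}A_dB_dQ_d$. ∎

**Completion of the proof.** Fix $q$, and let $S$ be the right side of (6). Fix a monomial $w^k$ of total degree $N$, and consider its coefficient in $z^{-\lambda}(D-\varepsilon(\xi))S$.

The operator $D$ preserves $z^\lambda\mathfrak m^{N+1}$, so this coefficient does not change if $S$ is replaced by $S_N$. Multiply it by the finitely many brackets in the denominators of $S_N$. By (4), the result is a Laurent polynomial in the quantities $q^{\lambda_j/2}$, $q^{\tau/2}$ and $q^{\alpha_p/4}$.

By Proposition 4 and (F1), this Laurent polynomial vanishes at all parameter values allowed in the proposition. In the coordinates
$$q^{(\lambda_j-\lambda_{j+1})/2},\qquad q^{\tau/2},\qquad q^{\alpha_p/4},$$
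those values form a Cartesian product of infinite sets. So the Laurent polynomial is zero.

Thus $DS=\varepsilon(\xi)S$ for all parameters and all generic $\xi$. The leading coefficient of $S$ is $1$. The recursion defining the $\Gamma_k$ now identifies them with the coefficients of $S$, as meromorphic functions of $\xi$. ∎

## 5. Proof of Theorem 1

**The formal identity.** Let $\xi$ be generic in the differential sense. Put $q=e^{-h}$ and $\omega=\pi\sqrt{-1}/h$, so that $q^\omega=-1$. For small $h>0$, the point $\xi$ is also generic in the difference sense. Apply Theorem 3 with
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\big(g_1+\tfrac12+\omega,\ g_0+\tfrac12,\ -\omega,\ 0\big).$$
Then $\sigma=(g_0+g_1)/2$ and
$$(c_1,c_2,c_3,c_4)=(\sigma,\ -\sigma-\omega,\ \sigma',\ \sigma'-\omega).$$
We let $h\to0$, coefficientwise in $w$.

The function $U_i(z)$ is the product of the factors
$$q^{-g/2}\,\frac{1-q^gX}{1-X}=1-\frac{hg}2\,\frac{X+1}{X-1}+O(h^2)$$
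over the pairs $(g,X)=(g_0,q^{1/2}z_i)$, $(g_1,-q^{1/2}z_i)$ and $(\tau,z_iz_j^{\pm1})$ with $j\ne i$. Hence $U_i(z^{\pm1})=1\mp\frac h2b_i+O(h^2)$. Since $T_i=e^{-h\vartheta_i}$, we obtain $h^{-2}D\to L$. The eigenvalue divided by $h^2$ tends to $\sum(\xi_i^2-\rho_i^2)$.

For fixed $u$ we have $[u]/h\to u$ and $[u-\omega]\to-2\sqrt{-1}$. The factor $A_d$ has equally many brackets in its numerator and denominator. The factor $B_d$ has $2|d^n|$ more in its denominator, and these are matched by the brackets of $Q_d$ with $p=1,3$. The brackets with $p=2,4$ contribute $(-4)^{|d^n|}$ in the limit. So
$$(-1)^{|d^n|}A_dB_dQ_d\longrightarrow4^{|d^n|}C_d(\xi).$$

In each factor $\langle z_m;a\rangle_k$ of $M_d$ we have $q^a\to-1$. By (4), this factor tends to $z_m^k(1+z_m^{-1})^{2k}=(4y_m)^k$. So
$$M_d\longrightarrow4^{-|d^n|}\prod_i(4y_i)^{\lambda_i}\prod_{m=1}^n(y_{m+1}/y_m)^{|d^m|}.$$

Only finitely many $d$ contribute to each power of $w$. Hence the right side of (3) is a formal eigenfunction of $L$ with leading term $z^\lambda$. This proves (3) coefficientwise, as an identity of rational functions of $\xi$. In particular, generic points are admissible.

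**A bound on the coefficients.** Let $(a,b)$ range over a compact subset of $\mathbb C\times(\mathbb C\setminus\mathbb Z_{\le0})$. Then $|(a+c)/(b+c)|\le1+\gamma/(c+1)$ for all $c\in\mathbb N$, with a uniform constant $\gamma$. Therefore
$$|(a)_k/(b)_k|\le e^\gamma(1+k)^\gamma .$$

For generic $\xi$, each factor $R^{\pm1}$ of $A_d$ is such a ratio with $0\le k\le\|d\|$, or equals $1$. For negative indices this follows from $R(u;-k)=(-u)_k/(1-\tau-u)_k$. The rest of (2) contains, for each pair $r\le j$, exactly two Pochhammer symbols of length $\nu_{rj}$ in the numerator and two in the denominator.

The number of these ratios depends only on $n$. So
$$|C_d(\xi)|\le\gamma'(1+\|d\|)^{\gamma'},\tag{18}$$
with $\gamma'$ uniform on compact sets of generic $\xi$.

For arbitrary $\xi$, the point $\xi+\eta v$ is generic for all small $\eta\ne0$. The number $C_d(\xi)$ is the mean of $C_d(\xi+\eta v)$ over a small circle, which can be chosen independently of $d$. So a bound of the form (18) holds for every $\xi$.

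**Admissible $\xi$.** Each $y_{m+1}/y_m$ is $w_m$ times a unit of $\mathbb C[[w]]$. Expand $\Phi_\xi/\prod(4y_i)^{\lambda_i}$ in the variables $y_{m+1}/y_m$. Each coefficient is a finite linear combination of the $\Gamma_k$, with coefficients polynomial in $\xi$. It is therefore regular at an admissible point.

At $\xi+\eta v$, this coefficient equals a finite sum of terms $C_d(\xi+\eta v)$. Taking constant terms in $\eta$ proves (3) at $\xi$.

**Convergence.** There are at most $(N+1)^{n^2}$ arrays with $\|d\|=N$. By (18), the sum in (3) converges absolutely and locally uniformly when all $|y_{m+1}/y_m|<1$.

This region contains the chamber $z_1>\dots>z_n>1$, because $y$ is an increasing function of $z>1$ and equals $1$ at $z=1$. It also contains a neighbourhood of $w=0$, where the formal eigenvalue equation becomes an equation between analytic functions. By analyticity the equation holds on the whole connected chamber. Conjugating by $\Omega$ gives the assertion about (1). ∎

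## 6. Proof of Theorem 2

Let $\Delta=\prod_i(z_i-z_i^{-1})\prod_{i<j}(4y_i-4y_j)$ be the Weyl denominator. We use the radial part computation [X, Theorem 7.1], which follows [E]. It states that, for any intertwiner $\mathcal I$, the series $\Delta\mathcal E_\Lambda$ is an eigenfunction of (1) with $(K,K_3,K_4)=(\frac12,0,\frac34)$.

These couplings correspond to $g_0=g_1=\frac14$ and $\tau=\frac12$, and then $\Omega/\Delta=P$. Hence
$$P^{-1}\mathcal E_\Lambda\in z^{\xi-\rho}(1+\mathfrak m)$$
is an eigenfunction of $L$. Its leading term shows that the eigenvalue is $\varepsilon(\xi)$.

**Proof of (a).** The existence argument is standard (cf. [E]). Singular vectors of weight $\Lambda$ in $M_\Lambda\hat\otimes V$ correspond to $\mathfrak n_+$-homomorphisms of weight $\Lambda$ from the graded dual $M_\Lambda^*$ to $V$. If $M_\Lambda$ is irreducible, then $M_\Lambda^*$ is freely generated over $U(\mathfrak n_+)$ by $v_\Lambda^*$. So there is exactly one such homomorphism with $v_\Lambda^*\mapsto x^*$.

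In a PBW basis, the components of the singular vector are obtained by inverting the Shapovalov matrices. Each coefficient of $z^{-\Lambda}\mathcal E_\Lambda$ is therefore a rational function of $\Lambda$, regular wherever $M_\Lambda$ is irreducible.

By uniqueness of the Harish-Chandra series, the coefficients of $P^{-1}\mathcal E_\Lambda$ equal the $\Gamma_k$ as rational functions. So $\xi$ is admissible whenever $M_\Lambda$ is irreducible, and Theorem 1 applies.

**Proof of (b).** Here $\xi-\rho=(\ell,\dots,\ell)$. In the variables $y_i$,
$$L=\sum_i\Big(y_i(y_i-1)\partial_{y_i}^2+\big((2\sigma+1)y_i-g_1-\tfrac12\big)\partial_{y_i}\Big)+2\tau\sum_{i\ne j}\frac{y_i(y_i-1)}{y_i-y_j}\partial_{y_i}.$$
Put $s_i=1/y_i$, $\theta_i=s_i\partial_{s_i}$ and $(a,b,c)=(-\ell,\frac14-\ell,\frac12-2\ell)$. Using $\sum_{i\ne j}\frac{y_i-1}{y_i-y_j}=\binom n2$, we find that the equation $(L-\varepsilon(\xi))\big(F\prod y_i^\ell\big)=0$ becomes
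$$\sum_i\big(\theta_i(\theta_i+c-1)-s_i(\theta_i+a)(\theta_i+b)\big)F+\sum_{i\ne j}\frac{s_j(1-s_i)}{s_i-s_j}\,\theta_iF=0.\tag{19}$$

By [Mu, Theorem 7.5.5], the function $F={}_2F_1(a,b;c;\operatorname{diag}(s))$ satisfies, for each $i$,
$$s_i(1-s_i)F_{ii}+\Big(c-\tfrac{n-1}2-\big(a+b+1-\tfrac{n-1}2\big)s_i\Big)F_i+\frac12\sum_{j\ne i}\frac{s_i(1-s_i)F_i-s_j(1-s_j)F_j}{s_i-s_j}=abF,$$
where subscripts denote partial derivatives. Multiplying by $s_i$ and summing over $i$ gives (19). So both sides of (b), divided by $P$, solve the same eigenvalue equation.

The monomial $z^{-\beta}$ has degree $|\beta|=\sum\beta_i$ in $w_n$, and
$$\varepsilon(\xi)-\varepsilon(\xi-\beta)\in2\ell|\beta|+\mathbb Q .$$
This is nonzero when $|\beta|>0$, because $\ell\notin\mathbb Q$. A solution is therefore determined by its part of degree zero in $w_n$. For the right side of (b), that part is $z^\Lambda\prod_{i<j}(1-z_j/z_i)^{-1/2}$.

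For $\mathcal E_\Lambda$, that part is the trace over the $\mathfrak{gl}(n)$ Verma module $U(\mathfrak{gl}(n))v_\Lambda$. The relevant intertwiner is given by the terms with $i_n=0$ in [X, (4.37)]. These terms form the case $\mu=-\frac12$ of the vector
$$\sum_{i_1,\dots,i_{n-1}\ge0}\ \prod_{p=1}^{n-1}\frac{(-x_p/x_{p+1})^{i_p}}{i_p!}\ E_{21}^{i_1}\cdots E_{n,n-1}^{i_{n-1}}v_\Lambda\ (x_1\cdots x_n)^\mu .$$
This vector is singular whenever all $\Lambda_i-\Lambda_{i+1}$ equal $\mu$. That is [X, Lemma 3.1] with the last difference also equal to $\mu$. After division by $z^\Lambda$, the corresponding trace has coefficients that are polynomial in $\mu$.

By [E], this trace times the type $A$ Weyl denominator $\Delta_A$ is an eigenfunction of
$$\sum_i\vartheta_i^2-2\mu(\mu+1)\sum_{i<j}\frac{z_iz_j}{(z_i-z_j)^2}.$$
The function $\Delta_A^{\mu+1}$, multiplied by a suitable power of $z_1\cdots z_n$, is an eigenfunction with the same leading term [X, Theorem 6.2]. In the recursion for such eigenfunctions one divides by $2(\mu+1)\operatorname{ht}\beta-\langle\beta,\beta\rangle$, where $\beta$ is a nonzero sum of positive roots. This is nonzero for irrational $\mu$.

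So the trace equals $z^\Lambda\prod_{i<j}(1-z_j/z_i)^\mu$ for irrational $\mu$, and by polynomiality also for $\mu=-\frac12$. The two parts of degree zero agree, which proves (b). ∎
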